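\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,cite,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[top=3cm,bottom=3cm,right=3.2cm,left=3.2cm]{geometry}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Xb}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Jc}{\mathcal J}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wm}{\prec_w}
\newenvironment{proof}{\noindent{\it Proof :}}{\hfill$\Box$\bigskip}

\title{Minimax regression over symmetric convex bodies \\ in all symmetric norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider linear regression with $n$ observations, $p$ independent standard Gaussian covariates and Gaussian noise of level $\sigma \geq 0$. The parameter lies in a convex body, and the error is measured in a norm. Both are arbitrary, except that they are invariant under permutations and sign changes of the coordinates. For $p \geq \max(2n,128)$, we determine the minimax rate up to absolute constants, at every noise level including $\sigma=0$. The rate is given by an explicit formula, in which the part of the signal that is too spread out to be recovered is added to the noise. It is attained by a single convex program, the Square-Root Slope, which uses neither the body, nor the loss, nor $\sigma$. For this design, this answers two questions of Neykov on estimation over symmetric norm balls, with no loss of a logarithmic factor. The upper bound follows from a weak majorization inequality for the error vector. It shows in particular that the Square-Root Slope is optimal for sparse vectors in all the $l_q$ norms, $1 \leq q \leq \infty$. The lower bound rests on an estimate of the Fisher information of random projections of self-similar measures. All the bounds are non-asymptotic.
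\end{abstract}

\medskip

\noindent
{\bf MSC:} Primary 62J07; secondary 62C20, 62B10.

\section{Introduction}

In two recent papers, Neykov \cite{neykov1,neykov2} studies the estimation of a vector that belongs to the unit ball $K$ of a symmetric norm, that is, a norm invariant under permutations and sign changes of the coordinates. This class contains the $l_q$ balls, the Lorentz balls, the balls of the sorted $l_1$ norms and their intersections. In \cite{neykov1}, a polynomial-time estimator is shown to be minimax in Euclidean loss up to a logarithmic factor, in the sequence model, and the method is extended to regression in moderate dimension. This estimator needs the noise level $\sigma$ and an oracle for the norm of $K$. The paper asks whether one can treat regression with a dimension $p$ much larger than the sample size $n$, and whether one can adapt to $\sigma$. The high-dimensional case is taken up in \cite{neykov2}, where an oracle inequality is proved for an estimator which again uses $K$ and $\sigma$. Minimax optimality over all symmetric bodies is not obtained there.

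\medskip

For particular sets, much more is known. Raskutti, Wainwright and Yu \cite{rwy} and Ye and Zhang \cite{yezhang} give minimax rates over the $l_q$ balls with $q \leq 1$, in ranges of the parameters where the noise is the main source of error. At the other extreme, when $\sigma=0$, Kunsch and Wnuk \cite{kw} prove sharp lower bounds for the $l_q$ balls with $q \geq 2$, which hold for all non-adaptive randomized measurements. For a general symmetric body and $p>n$, two problems remain:
\begin{enumerate}[(i)]
\item To find the minimax rate. It does not vanish with $\sigma$, so it cannot be read from the sequence model at noise level $\sigma/\sqrt n$.
\item To attain this rate in polynomial time, without knowing $\sigma$.
\end{enumerate}
We solve both problems for the standard Gaussian design. Moreover, we allow the loss to be any symmetric norm, and our estimator depends neither on this norm nor on $K$.

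\medskip

The estimator is the Square-Root Slope of Stucky and van de Geer \cite{stucky}. It combines the square-root loss of Belloni, Chernozhukov and Wang \cite{bcw} with the sorted $l_1$ penalty of Bogdan et al.\ \cite{bogdan}. Su and Cand\`es \cite{sucandes} and Bellec, Lecu\'e and Tsybakov \cite{blt} proved that the Slope attains the minimax rate on sparse vectors in Euclidean norm when $\sigma$ is known, and Derumigny \cite{derumigny} proved the same for the Square-Root Slope when $\sigma$ is unknown. The bounds of \cite{blt,derumigny} hold for a large class of designs, but they do not give the optimal rate for these estimators in the $l_1$ norm or in the sup norm. The $l_q$ bounds of Zhou \cite{zhou} for $q>2$ also lose a power of the sparsity. We control all the symmetric norms at once, and the true parameter need not be sparse.

\medskip

Several ideas in the proofs come from earlier work. Vectors clipped at a given level appear in the formula of Edmunds and Netrusov \cite{en} for the entropy numbers of symmetric spaces, on which \cite{neykov1} is based. An effective noise level that includes the estimation error is familiar from the asymptotic theory of the Lasso \cite{dmm}. Our upper bound uses the leave-one-out method \cite{elkaroui,jm}, and a sup-norm bound for the Lasso with Gaussian design is due to Bellec and Zhang \cite{bz}. Here we must leave out sets of columns of all sizes, and do so uniformly in a random penalty level. Our lower bound uses a geometric superposition of sparse vectors, as in Do Ba, Indyk, Price and Woodruff \cite{dipw}, and the energy method for projections of fractal measures \cite{mattila}.

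\medskip

Section \ref{sec:framework} introduces the model and the notation. Section \ref{sec:upper} gives the majorization inequality for the Square-Root Slope and its consequences for sparse vectors. Section \ref{sec:lower} contains the lower bounds. In Section \ref{sec:rates}, we combine these results to obtain the minimax rate, and we work out examples. All the proofs are collected in Section \ref{sec:proofs}.

\section{The framework}
\label{sec:framework}

We write $|\cdot|_q$ for the $l_q$ norm, $|v|_0$ for the size of the support of $v$, and $|v|_{(1)} \geq \dots \geq |v|_{(p)}$ for the ordered absolute values of its coordinates. For $T \subset [p]:=\{1,\dots,p\}$, the vector $v_T$ coincides with $v$ on $T$ and is zero elsewhere, and $\Xb_T$ is formed by the columns of $\Xb$ with indices in $T$. The notation $a \asymp b$ means that $a/b$ lies between two positive absolute constants.

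A set $K \subset \Rb^p$, or a norm $\|\cdot\|$ on $\Rb^p$, is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. The set $K$ is \emph{solid} if $v \in K$ and $|u_j| \leq |v_j|$ for all $j$ imply $u \in K$. A \emph{symmetric body} is a non-empty compact convex symmetric set. We say that $u$ is \emph{weakly majorized} by $v$, and we write $u \wm v$, if
\[
\sum_{j=1}^k |u|_{(j)} \leq \sum_{j=1}^k |v|_{(j)}, \qquad k=1,\dots,p.
\]
This holds if and only if $u$ is a convex combination of signed permutations of $v$, see \cite[Chapters II and IV]{bhatia}. In this case, $\|u\| \leq \|v\|$ for every symmetric norm, and every symmetric body that contains $v$ also contains $u$.

\medskip

We observe $(\Xb,Y)$, where
\begin{equation}
Y = \Xb \beta^* + \sigma \xi .
\label{model}
\end{equation}
The entries of $\Xb \in \Rb^{n \times p}$ and of $\xi \in \Rb^n$ are independent standard normal variables. The parameters $\beta^* \in \Rb^p$ and $\sigma \geq 0$ are unknown, and $\PP_{\beta^*}$ denotes the law of $(\Xb,Y)$. We set
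\[
w_j := \sqrt{\log(ep/j)}, \qquad |b|_* := \sum_{j=1}^p w_j |b|_{(j)} .
\]
Given a constant $A>0$, the Square-Root Slope is any
\begin{equation}
\hat\beta \in \arg\min_{b \in \Rb^p} \Big( |Y-\Xb b|_2 + A |b|_* \Big).
\label{def:sqs}
\end{equation}
This is a convex program, which can be solved to any given accuracy in polynomial time.

\medskip

The rates involve the following quantities. Let $L(k) := k\log(ep/k)$, with $L(0):=0$, and let
\[
s(u) := \max\big\{ k \in \{0,\dots,p\} : L(k) \leq u \big\}.
\]
Thus $s(n)$ is, up to a constant, the largest sparsity that can be stably recovered from $n$ observations. For $\beta \in \Rb^p$ and $\tau \geq 0$, define the error of best $k$-term approximation and the \emph{clipped vector} by
\[
d_k(\beta) := \Big( \sum_{j>k} |\beta|_{(j)}^2 \Big)^{1/2},
\qquad
[\beta]_\tau := \Big( \min\big( |\beta|_{(j)}, \tau w_j \big) \Big)_{j=1,\dots,p}.
\]
Finally, for a set $K$ and a symmetric norm $\|\cdot\|$, let
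\begin{equation}
\psi_K(\tau) := \sup_{\beta \in K} \big\| [\beta]_\tau \big\|,
\qquad
\rho_n(K) := \sup_{\beta \in K} d_{s(n)}(\beta).
\label{def:psi}
\end{equation}
The function $\psi_K$ is non-decreasing and subadditive, and $\psi_K(c\tau) \leq c\,\psi_K(\tau)$ for $c \geq 1$.

\section{Upper bounds for the Square-Root Slope}
\label{sec:upper}

Our first result bounds the whole ordered error vector. It requires no assumption on $\beta^*$, and no relation between $n$ and $p$.

\begin{theorem}
\label{th:upper}
There is an absolute constant $A_0$ such that the following holds. Let $A \geq A_0$, $B:=32A^2$ and $s := s(n/B)$. Let $\beta^* \in \Rb^p$, $\sigma \geq 0$ and
\[
\tau := \frac{\sigma + d_s(\beta^*)}{\sqrt n}.
\]
Then, with $\PP_{\beta^*}$-probability at least $1-(ep)^{-3}$, every solution of (\ref{def:sqs}) satisfies
\begin{equation}
\hat\beta - \beta^* \wm 28A\, [\beta^*]_\tau .
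\label{eq:main_upper}
\end{equation}
On this event, $\|\hat\beta-\beta^*\| \leq 28A\, \|[\beta^*]_\tau\|$ for all symmetric norms simultaneously.
\end{theorem}

The vector $\tau w$ has the order of magnitude of an ordered Gaussian sample of standard deviation $\tau$. Thus, in the sense of majorization, the $j$-th largest error is the smaller of the $j$-th largest signal and the $j$-th largest noise. The noise level is $\sigma+d_s(\beta^*)$ rather than $\sigma$. The first of these quantities is unknown even when $\sigma$ is known, and the square-root loss adapts to it. For sparse vectors, $d_s(\beta^*)=0$ and we get the following corollary.

\begin{cor}
\label{cor:sparse}
In the setting of Theorem \ref{th:upper}, assume that $|\beta^*|_0 \leq k$, where $k \geq 1$ and $L(k) \leq n/B$. With $\PP_{\beta^*}$-probability at least $1-(ep)^{-3}$, we have, for all symmetric norms,
\begin{equation}
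\|\hat\beta-\beta^*\| \leq 28A \frac{\sigma}{\sqrt n} \big\| (w_1,\dots,w_k,0,\dots,0) \big\| ,
\label{eq:sparse}
\end{equation}
and in particular, for all $1 \leq q \leq \infty$,
\[
|\hat\beta-\beta^*|_q \leq 28A \frac{\sigma k^{1/q}}{\sqrt n} \Big( \sqrt{\log(ep/k)} + \sqrt{\min(q,\log k)} \Big).
\]
\end{cor}

For $q=2$, this is the rate of \cite{blt,derumigny}. The corollary also gives the rate $\sigma k\sqrt{\log(ep/k)/n}$ in the $l_1$ norm and the rate $\sigma\sqrt{\log(ep)/n}$ in the sup norm, with the same tuning. On the other hand, we assume that the design has independent Gaussian entries, whereas \cite{blt,derumigny} need only a restricted eigenvalue condition. We have not tried to optimize $A_0$.

\section{Minimax lower bounds}
\label{sec:lower}

In the next theorem, the infimum is taken over all estimators $\tilde\beta$ based on $(\Xb,Y)$. They may depend on $K$, on $\sigma$ and on the norm, and there is no computational constraint.

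\begin{theorem}
\label{th:lower}
There is an absolute constant $c>0$ such that the following holds for every symmetric norm $\|\cdot\|$ and every $\sigma \geq 0$.
\begin{enumerate}[(a)]
\item If $K$ is a non-empty solid symmetric set, then for all $n$ and $p$,
\[
\inf_{\tilde\beta} \sup_{\beta^* \in K} \PP_{\beta^*} \bigg( \|\tilde\beta-\beta^*\| \geq c\, \psi_K\Big( \frac{\sigma}{\sqrt n} \Big) \bigg) \geq \frac17 .
\]
\item If $K$ is a symmetric body and $p \geq \max(2n,128)$, then
\[
\inf_{\tilde\beta} \sup_{\beta^* \in K} \PP_{\beta^*} \bigg( \|\tilde\beta-\beta^*\| \geq c\, \psi_K\Big( \frac{\sigma+\rho_n(K)}{\sqrt n} \Big) \bigg) \geq \frac17 .
\]
\end{enumerate}
\end{theorem}

Part (a), applied to the set of $k$-sparse vectors, shows that (\ref{eq:sparse}) is optimal in every symmetric norm.

Part (b) is the main point. It states that no method can avoid the additional noise $\rho_n(K)$, even in a loss such as the sup norm, for which the small coordinates themselves may be negligible. A Gaussian prior on these coordinates is not enough to prove it, because such a prior acts as noise only if it has at least $n$ non-zero coordinates. When $K$ is the $l_1$ ball, the quantity $\rho_n(K)$ is attained on vectors with about $n/\log(ep/n)$ non-zero coordinates, and spreading them over $n$ coordinates loses a factor $\sqrt{\log(ep/n)}$. We use instead a self-similar prior, and we show in Lemma \ref{lem:fisher} that its image under $\Xb$ has the Fisher information of a Gaussian noise, up to a constant.

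\section{Optimal rates on symmetric bodies}
\label{sec:rates}

We define the minimax rate as the smallest radius that can be guaranteed with probability $9/10$:
\[
r^*(K) := \inf\Big\{ r \geq 0 : \inf_{\tilde\beta} \sup_{\beta^* \in K} \PP_{\beta^*}\big( \|\tilde\beta-\beta^*\| > r \big) \leq 1/10 \Big\}.
\]

\begin{theorem}
\label{th:rate}
Let $p \geq \max(2n,128)$. For every symmetric body $K$, every symmetric norm $\|\cdot\|$ and every $\sigma \geq 0$,
\begin{equation}
r^*(K) \asymp \sup_{\beta \in K} \bigg\| \bigg( \min\Big( |\beta|_{(j)} ,\, \big(\sigma+\rho_n(K)\big) \sqrt{\frac{\log(ep/j)}{n}} \Big) \bigg)_{j=1,\dots,p} \bigg\| .
\label{eq:rate}
\end{equation}
Moreover, there is an absolute constant $C$ such that the estimator (\ref{def:sqs}) with $A=A_0$ satisfies
\[
\inf_{\beta^* \in K} \PP_{\beta^*}\Big( \|\hat\beta-\beta^*\| \leq C r^*(K) \Big) \geq 1-(ep)^{-3} .
\]
\end{theorem}

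The formula takes a simple form for the two most common losses.

\begin{cor}
\label{cor:examples}
Under the assumptions of Theorem \ref{th:rate}, we have
\begin{align*}
r^*(K) &\asymp \rho_n(K) + \sup_{\beta \in K} \big| [\beta]_{\sigma/\sqrt n} \big|_2 && \text{for the Euclidean norm,} \\
r^*(K) &\asymp \min\bigg( \sup_{\beta \in K}|\beta|_\infty \, , \, \big(\sigma+\rho_n(K)\big) \sqrt{\frac{\log(ep)}{n}} \bigg) && \text{for the sup norm.}
\end{align*}
If $K$ is the $l_q$ ball of radius $R$, then
\[
\rho_n(K) \asymp R \min\Big( 1, \frac{\log(ep/n)}{n} \Big)^{1/q-1/2} \ \text{ for } 1 \leq q \leq 2,
\qquad
\rho_n(K) \asymp R\, p^{1/2-1/q} \ \text{ for } q \geq 2 .
\]
\end{cor}

For instance, the minimax rate in sup norm over the $l_1$ ball of radius $R$ is
\[
\min\bigg( R \, , \ \sigma\sqrt{\frac{\log(ep)}{n}} + R\,\frac{\sqrt{\log(ep)\log(ep/n)}}{n} \bigg).
\]

The condition on $p$ matters only at low noise. Indeed, let $K$ be a solid symmetric set, not necessarily convex, such that $\sigma \geq d_s(\beta)$ for all $\beta \in K$, with $s=s(n/B)$ and $A=A_0$. Then Theorems \ref{th:upper} and \ref{th:lower}(a) give $r^*(K) \asymp \psi_K(\sigma/\sqrt n)$ for all $n$ and $p$, and $\hat\beta$ attains this rate. This applies to every $\sigma$ when $n \geq Bp$, since then $s=p$. For symmetric bodies and $p \geq 128$, the only case that we do not cover is that of a small $\sigma$ with $p/2<n<Bp$. This window contains the transition to exact noiseless recovery, which occurs at $n=p$.

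\section{Proofs}
\label{sec:proofs}

Below, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

\subsection{Preliminary lemmas}

Let $W_k := w_1+\dots+w_k$, with $W_0:=0$. The function $L$ is increasing and concave on $[0,p]$, so that $L(|S \cup T|) \leq L(|S|)+L(|T|)$ for $S,T \subset [p]$. We have $L(k) \geq \max(k,\log(ep))$ for $1 \leq k \leq p$, and $\binom pk \leq e^{L(k)}$. From $k! \geq (k/e)^k$ and the Cauchy-Schwarz inequality, we get
\begin{equation}
\sum_{j=1}^k w_j^2 \leq 2L(k), \qquad k w_k \leq W_k \leq \sqrt2\, k w_k .
\label{eq:weights}
\end{equation}
If $H \geq 1$ and $Hk \leq p$, then $\log(ep/k) \leq (1+\log H)\log(ep/(Hk))$, that is,
\begin{equation}
L(Hk) \geq \frac{H}{1+\log H} L(k).
\label{eq:growth}
\end{equation}
In union bounds, we will use the inequality
\begin{equation}
\sum_{\emptyset \neq T \subset [p]} e^{-10 L(|T|)} \leq \sum_{k=1}^p e^{-9L(k)} \leq (ep)^{-8}.
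\label{eq:union}
\end{equation}

\begin{lemma}
\label{lem:subgrad}
Let $g$ be a subgradient of $|\cdot|_*$ at $b$.
\begin{enumerate}[(a)]
\item We have $g \wm w$, and $|g_T|_2^2 \leq 2L(|T|)$ for all $T \subset [p]$.
\item If $T=\{j : |b_j| \geq u\}$ with $u>0$, then $g_jb_j \geq 0$ on $T$ and $|g_T|_1 = W_{|T|}$.
\item If $Q \subset \supp(b)$ and $|\supp(b) \setminus Q| \leq |Q|$, then $|g_Q|_2^2 \geq L(|Q|)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\cdot|_*$ is a norm, $\langle g,v \rangle \leq |v|_*$ for all $v$, with equality at $v=b$. Taking $v \in \{-1,0,1\}^p$ gives $g \wm w$. The second claim of (a) follows from (\ref{eq:weights}), because the $l_2$ norm of the $k$ largest coordinates is a symmetric norm. Next, with $T_u:=\{j : |b_j| \geq u\}$,
\[
\int_0^\infty \sum_{j \in T_u} g_j \operatorname{sign}(b_j)\, du = \langle g,b \rangle = |b|_* = \int_0^\infty W_{|T_u|}\, du .
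\]
Both integrands are left-continuous step functions, and the first is at most $|g_{T_u}|_1 \leq W_{|T_u|}$. Hence these three quantities are equal, which proves (b). For (c), let $q=|Q| \geq 1$ and $k=|\supp(b) \setminus Q|$. By (a) and (b), $|g_Q|_1 \geq W_{k+q}-W_k \geq q w_{k+q}$. As $k+q \leq 2q$, we have $w_{k+q}^2 \geq w_q^2/2$, and we conclude by the Cauchy-Schwarz inequality.
\end{proof}

The next lemma is the analogue of Theorem \ref{th:upper} for the proximal map of the sorted $l_1$ norm. It is deterministic.

\begin{lemma}
\label{lem:prox}
Let $t>0$ and $z \wm tw$. Assume that $b+tg=\beta+z$, where $g$ is a subgradient of $|\cdot|_*$ at $b$. Then $b-\beta \wm 7[\beta]_t$.
\end{lemma}

\begin{proof}
Put $h:=b-\beta=z-tg$, so that $h \wm 2tw$. Let $a_j:=|\beta|_{(j)}$, with $a_j:=0$ for $j>p$, and $m_j:=\min(a_j,tw_j)$. Fix $k \in [p]$ and let $M:=m_1+\dots+m_k$. We have to show that the sum $H_k$ of the $k$ largest $|h_j|$ is at most $7M$.

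Let $l$ be the largest $j \leq k$ such that $a_j \geq tw_j$, with $l:=0$ if there is none. For $j \leq l$ we have $m_j \geq tw_l$. Hence $tW_l \leq \sqrt2 M$ by (\ref{eq:weights}). If $l=k$, then $H_k \leq 2tW_k \leq 2\sqrt2 M$. We now assume that $l<k$, and we denote by $S$ a set of indices of $l$ largest coordinates of $|\beta|$.

Let $T=\{j : |b_j| \geq u\}$ with $u>0$. By Lemma \ref{lem:subgrad}, we have $|b_j|+t|g_j| \leq |\beta_j|+|z_j|$ on $T$, and $|g_{T \setminus S}|_1 \geq W_{|T|}-W_l$. We sum over $T \setminus S$ and use $|z_T|_1 \leq tW_{|T|}$ to get
\begin{equation}
|b_{T \setminus S}|_1 \leq tW_l + |\beta_{T \setminus S}|_1 .
\label{eq:levelset}
\end{equation}
Let $\varphi(i)$ be the sum of the $i$ largest coordinates of $|b_{S^c}|$, and let $\chi(i):=tW_l+\sum_{j=1}^i a_{l+j}$. By (\ref{eq:levelset}), $\varphi(i) \leq \chi(i)$ when $i=0$ and when $i=|T \setminus S|$ for such a set $T$. The function $\varphi$ is affine between two consecutive values of this kind, and constant after the last one. Since $\chi$ is concave and non-decreasing, $\varphi \leq \chi$ everywhere. Therefore
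\[
H_k \leq |h_S|_1 + \varphi(k) + \sum_{j=1}^k a_{l+j} \leq 3tW_l + 2\sum_{j=1}^k a_{l+j}.
\]
For $j \leq l$, we have $a_{l+j} \leq a_{l+1}=m_{l+1} \leq m_j$. For $l<j \leq k$, we have $a_{l+j} \leq a_j=m_j$. Thus $H_k \leq (3\sqrt2+2)M \leq 7M$.
\end{proof}

We turn to the random events. Let $G:=(\xi,\Xb)$, with columns indexed by $0,\dots,p$. For $b \in \Rb^p$, set $x(b):=(\sigma,\beta^*-b)$, so that $Y-\Xb b=Gx(b)$. For $J \subset [p]$, let $V_J \subset \Rb^{p+1}$ be spanned by $e_0$, by $(0,\beta^*)$ and by the basis vectors $e_j$, $j \in J$. Note that $x(b) \in V_J$ when $\supp(b) \subset J$.

\begin{lemma}
\label{lem:rip}
There is an absolute constant $C_0 \geq 1$ such that, with probability at least $1-(ep)^{-4}$, the following holds for all non-empty $J,T \subset [p]$ and all $x \in V_J$:
\begin{equation}
|Gx|_2 \leq \big( \sqrt n + C_0\sqrt{L(|J|)} \big) |x|_2 ,
\label{eq:rip1}
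\end{equation}
and, if $L(|J|) \leq n$,
\begin{align}
\big| n^{-1}|Gx|_2^2 - |x|_2^2 \big| &\leq C_0 \sqrt{L(|J|)/n}\; |x|_2^2 , \label{eq:rip2}\\
\big| (n^{-1}G^TGx-x)_T \big|_2 &\leq C_0 \sqrt{\big(L(|T|)+L(|J|)\big)/n}\; |x|_2 . \label{eq:rip3}
\end{align}
\end{lemma}

\begin{proof}
If $\Gamma$ is an $N \times d$ standard Gaussian matrix, then with probability at least $1-2e^{-t^2/2}$ we have $\big| |\Gamma v|_2-\sqrt N \big| \leq \sqrt d+t$ for all unit vectors $v$, see \cite[Theorem II.13]{ds}. We apply this to the restriction of $G$ to $V_J$, whose dimension is at most $|J|+2$, with $t^2=20L(|J|)$. Together with (\ref{eq:union}), this gives (\ref{eq:rip1}) and (\ref{eq:rip2}).

Let $P$ be the orthogonal projection on $V_J$. For $x \in V_J$,
\[
n^{-1}G^TGx-x = \big( n^{-1}PG^TGP-P \big)x + n^{-1}(I-P)G^TGx .
\]
The first term is bounded by means of (\ref{eq:rip2}). For the second term, we condition on $GP$, which is independent of $G(I-P)$. Let the columns of $O$ be an orthonormal basis of $GV_J$. The rows with indices in $T$ of $(I-P)G^TO$ have the law of a standard Gaussian matrix with $|T|$ rows and at most $|J|+2$ columns, multiplied on the left by a contraction. Taking $t^2=20(L(|T|)+L(|J|))$, we see that its operator norm is at most $C\sqrt{L(|T|)+L(|J|)}$, simultaneously for all $T$ and $J$. Since $|Gx|_2 \leq C\sqrt n|x|_2$ by (\ref{eq:rip1}), we get (\ref{eq:rip3}). The total probability of failure is at most $4(ep)^{-8} \leq (ep)^{-4}$.
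\end{proof}

For $T \subset [p]$ and $\mu>0$, we introduce the auxiliary problem
\begin{equation}
b^{T,\mu} \in \arg\min\Big\{ \tfrac12 |Y-\Xb b|_2^2 + \mu|b|_* \; : \; b_T=\beta^*_T \Big\},
\qquad r^{T,\mu} := Y-\Xb b^{T,\mu}.
\label{def:loo}
\end{equation}
The residual $r^{T,\mu}$ is unique by strict convexity. It depends only on $\xi$ and $\Xb_{T^c}$, so it is independent of $\Xb_T$. The first order conditions state that, for some subgradient $g$ of $|\cdot|_*$ at $b^{T,\mu}$,
\begin{equation}
\big( \Xb^T r^{T,\mu} - \mu g \big)_{T^c}=0 .
\label{eq:kkt_loo}
\end{equation}

\begin{lemma}
\label{lem:loo}
There is an absolute constant $C_1$ such that, for every fixed $\mu_0>0$, with probability at least $1-(ep)^{-4}$,
\[
\big| \Xb_T^T r^{T,\mu} \big|_2 \leq C_1 \sqrt{L(|T|)}\; |r^{T,\mu}|_2
\quad \text{for all non-empty } T \subset [p] \text{ and all } \mu \in [\mu_0,16p\mu_0].
\]
\end{lemma}

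\begin{proof}
Fix $T$ and condition on $(\xi,\Xb_{T^c})$. For $\mu,\mu'>0$, let $\theta:=r^{T,\mu}/\mu$ and $\theta':=r^{T,\mu'}/\mu'$. The vector $b^{T,\mu}-b^{T,\mu'}$ vanishes on $T$, and its image under $\Xb$ is $\mu'\theta'-\mu\theta$. By (\ref{eq:kkt_loo}) and the monotonicity of the subdifferential, $\langle \theta-\theta', \mu'\theta'-\mu\theta \rangle \geq 0$. This reads $\mu|\theta-\theta'|_2^2 \leq (\mu'-\mu)\langle \theta-\theta',\theta' \rangle$, whence
\[
|\theta-\theta'|_2 \leq |\mu'/\mu-1|\; |\theta'|_2 .
\]
So either all the residuals vanish, and there is nothing to prove, or none of them does. In the second case, the curve $u(t):=r^{T,e^t}/|r^{T,e^t}|_2$ is $2$-Lipschitz.

Let $I=[t_0,t_0+1]$ and $Z:=\sup_{t \in I}|\Xb_T^Tu(t)|_2$. We have
\[
\EE Z \leq \EE|\Xb_T^Tu(t_0)|_2 + \int_I \EE|\Xb_T^Tu'(t)|_2\, dt \leq 3\sqrt{|T|} .
\]
Moreover, $Z$ is a $1$-Lipschitz function of the entries of $\Xb_T$. By Gaussian concentration, $Z \leq 3\sqrt{|T|}+\sqrt{20L(|T|)}$ with probability at least $1-e^{-10L(|T|)}$. The range of $\log\mu$ is covered by at most $1+\log(16p) \leq (ep)^2$ such intervals, and (\ref{eq:union}) concludes the proof.
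\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

We take $A_0:=64C_0+5C_1$. We work on the event of Lemma \ref{lem:rip} and, if $\tau>0$, on that of Lemma \ref{lem:loo} with $\mu_0:=An\tau/(4p)$. Their intersection has probability at least $1-(ep)^{-3}$. Set
\[
h:=\hat\beta-\beta^*, \qquad r:=Y-\Xb\hat\beta, \qquad \mu:=A|r|_2 .
\]
By optimality, $\Xb^Tu=Ag$, where $g$ is a subgradient of $|\cdot|_*$ at $\hat\beta$, $|u|_2 \leq 1$, and $r=|r|_2u$. In particular,
\begin{equation}
\Xb^Tr=\mu g .
\label{eq:kkt}
\end{equation}

\medskip

\noindent
{\it First step : the estimator is sparse.}
Let $Q:=\supp(\hat\beta)$. If $Q \neq \emptyset$, Lemma \ref{lem:subgrad}(c) and (\ref{eq:rip1}) give
\[
A\sqrt{L(|Q|)/2} \leq |\Xb_Q^Tu|_2 \leq \sqrt n+C_0\sqrt{L(|Q|)} .
\]
Hence $L(|Q|) \leq 4n/A^2$. In other words, $|Q| \leq m:=s(4n/A^2)$. Note that $s \leq m$.

If $m=0$, then $\hat\beta=0$, $s=0$ and $\tau \geq |\beta^*|_2/\sqrt n$. Thus $\tau w_j \geq |\beta^*|_{(j)}\sqrt{L(j)/n} \geq (2/A)|\beta^*|_{(j)}$ for all $j$, and (\ref{eq:main_upper}) holds. From now on, $m \geq 1$.

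\medskip

\noindent
{\it Second step : the size of the residual.}
Choose $J \supset Q$ with $|J|=m$. Since $r=Gx(\hat\beta)$ and $x(\hat\beta)=(\sigma,-h)$, inequality (\ref{eq:rip2}) yields
\begin{equation}
\big( \sigma^2+|h|_2^2 \big)^{1/2} \leq 2|r|_2/\sqrt n .
\label{eq:res_lower}
\end{equation}
Let $S$ be a set of indices of $s$ largest coordinates of $|\beta^*|$. By (\ref{eq:rip1}), $|Y-\Xb\beta^*_S|_2 \leq 2n\tau$. By (\ref{eq:weights}) and (\ref{eq:res_lower}),
\[
|\beta^*_S|_*-|\hat\beta|_* \leq |h_S|_* \leq \sqrt{2L(s)}\,|h|_2 \leq 2\sqrt{2/B}\;|r|_2 = \frac{|r|_2}{2A}.
\]
Comparing the values of the criterion (\ref{def:sqs}) at $\hat\beta$ and at $\beta^*_S$, we get $|r|_2 \leq 2n\tau+|r|_2/2$, that is,
\begin{equation}
|r|_2 \leq 4n\tau .
\label{eq:res_upper}
\end{equation}
If $\tau=0$, then $h=0$ and we are done. Assume next that $\tau>0$ and $|r|_2<n\tau/(4p)$. By (\ref{eq:res_lower}), $\sigma<\sqrt n\tau/2$, so that $d_s(\beta^*)>\sqrt n\tau/2$. It follows that $s<p$, hence $n<Bp$, and that $|\beta^*|_{(1)} \geq \tau\sqrt{n/p}/2$. Using (\ref{eq:res_lower}) again,
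\[
|h|_1 \leq \sqrt p\,|h|_2 \leq \tau\sqrt{n/p}/2 \leq \sqrt B \min\big( |\beta^*|_{(1)}, \tau w_1 \big),
\]
which implies (\ref{eq:main_upper}). In the remaining case, $\mu \in [\mu_0,16p\mu_0]$, and Lemma \ref{lem:loo} applies to this value of $\mu$.

\medskip

\noindent
{\it Third step : the effective noise.}
Define $z:=h+n^{-1}\Xb^Tr$. We claim that, for every $T \subset [p]$ of cardinality $k \geq 1$,
\begin{equation}
|z_T|_2 \leq \frac{\mu}{n}\sqrt{L(k)} .
\label{eq:claim}
\end{equation}

\noindent
{\it Case $k \geq m$.} The vector $z$ consists of the last $p$ coordinates of $n^{-1}G^TGx(\hat\beta)-x(\hat\beta)$. By (\ref{eq:rip3}) and (\ref{eq:res_lower}), $|z_T|_2 \leq 3C_0|r|_2\sqrt{L(k)}/n$, and (\ref{eq:claim}) follows.

\medskip

\noindent
{\it Case $k<m$.} Let $b:=b^{T,\mu}$ and $r':=r^{T,\mu}$, and let $g'$ be the subgradient in (\ref{eq:kkt_loo}). Put $\Delta:=\hat\beta-b$. Then $\Delta_T=h_T$ and $\Xb\Delta=r'-r$. By (\ref{eq:kkt}),
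\[
|\Xb\Delta|_2^2 = \langle \Xb^Tr'-\mu g', \Delta \rangle + \mu\langle g'-g,\Delta \rangle .
\]
The last term is non-positive by monotonicity, and $\Xb^Tr'-\mu g'$ is supported on $T$. From Lemmas \ref{lem:loo} and \ref{lem:subgrad}(a), we deduce that
\begin{equation}
|\Xb\Delta|_2^2 \leq \big( C_1|r'|_2+\sqrt2\mu \big) \sqrt{L(k)}\;|h_T|_2 .
\label{eq:loo_basic}
\end{equation}
We use this inequality twice. First, $\sqrt{L(k)} \leq 2\sqrt n/A$ and $|h_T|_2 \leq 2|r|_2/\sqrt n$. As $A \geq 4C_1$, we get
\[
\big( |r'|_2-|r|_2 \big)^2 \leq |r|_2|r'|_2+4\sqrt2|r|_2^2,
\qquad \text{so that} \qquad |r'|_2 \leq 5|r|_2 .
\]
This allows us to bound the support of $b$. Let $Q':=\supp(b) \setminus T$. If $|Q'| \geq k$, then Lemma \ref{lem:subgrad}(c), (\ref{eq:kkt_loo}) and (\ref{eq:rip1}) give
\[
A|r|_2\sqrt{L(|Q'|)/2} \leq |\Xb_{Q'}^Tr'|_2 \leq 5|r|_2\big( \sqrt n+C_0\sqrt{L(|Q'|)} \big),
\]
whence $L(|Q'|) \leq 100n/A^2$. This bound also holds if $|Q'|<k$. Consequently, $\Delta$ is supported on the set $J':=Q \cup T \cup Q'$, and $L(|J'|) \leq 108n/A^2$. We can now apply (\ref{eq:rip2}) to $(0,\Delta) \in V_{J'}$, and (\ref{eq:loo_basic}) a second time:
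\[
\frac n2|\Delta|_2^2 \leq |\Xb\Delta|_2^2 \leq 3A|r|_2\sqrt{L(k)}\;|\Delta|_2,
\qquad \text{so that} \qquad
|\Delta|_2 \leq \frac{6A|r|_2\sqrt{L(k)}}{n}.
\]
Finally, on the coordinates in $T$, we have $z=n^{-1}\Xb^Tr'-(n^{-1}\Xb^T\Xb\Delta-\Delta)$. By Lemma \ref{lem:loo} and (\ref{eq:rip3}),
\[
|z_T|_2 \leq \frac{5C_1|r|_2\sqrt{L(k)}}{n} + \frac{C_0\sqrt{112}}{A}|\Delta|_2
\leq (5C_1+64C_0)\frac{|r|_2\sqrt{L(k)}}{n}.
\]
Since $A \geq A_0$, this proves (\ref{eq:claim}).

\medskip

\noindent
{\it Conclusion.}
Let $t:=\mu/n$. By (\ref{eq:claim}), $|z_T|_1 \leq tkw_k \leq tW_k$ for all $T$ of cardinality $k$. Hence $z \wm tw$. By (\ref{eq:kkt}) and the definition of $z$, we have $\hat\beta+tg=\beta^*+z$. Lemma \ref{lem:prox} gives $h \wm 7[\beta^*]_t$. As $t \leq 4A\tau$ by (\ref{eq:res_upper}), we obtain (\ref{eq:main_upper}). \hfill$\Box$

\medskip

In Corollary \ref{cor:sparse}, inequality (\ref{eq:sparse}) is immediate. The bound in $l_q$ norm follows from $w_j \leq w_k+\sqrt{\log(k/j)}$ and from
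\[
\sum_{j=1}^k \big(\log(k/j)\big)^{q/2} \leq k \min\Big( \int_0^1 \big(\log(1/x)\big)^{q/2}dx ,\, (\log k)^{q/2} \Big) \leq k\min(q,\log k)^{q/2}.
\]

\subsection{Proof of Theorem \ref{th:lower}}

If a random vector $Z \in \Rb^n$ has a smooth conditional density $f(\cdot \mid \Xb)$ given $\Xb$, we write
\[
\Jc(Z \mid \Xb) := \EE\big| \nabla\log f(Z \mid \Xb) \big|_2^2
\]
for its Fisher information. We will use two classical facts \cite{stam}. The Fisher information does not increase when an independent vector is added, so that $\Jc(Z'+\sigma\xi \mid \Xb) \leq n/\sigma^2$ if $\xi$ is independent of $(Z',\Xb)$. Next, by de Bruijn's identity and this monotonicity, the conditional differential entropy ${\sf h}$ satisfies
\begin{equation}
{\sf h}(Z+a\Gamma \mid \Xb)-{\sf h}(Z \mid \Xb) \leq \frac{a^2}{2}\Jc(Z \mid \Xb),
\label{eq:debruijn}
\end{equation}
where $\Gamma \sim \Nc(0,I_n)$ is independent of $(Z,\Xb)$. We also recall that a Euclidean ball of radius $t\sqrt m$ in $\Rb^m$ has volume at most $(5t)^m$.

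\subsubsection{Reduction to a bound on the Fisher information}

Let $N:=\lceil p/16 \rceil$. For $j \leq N$, set $b_j:=\max(1,\lfloor \sqrt{p/j}/32 \rfloor)$ and $M_j:=2b_j$. If $p<128$, then $\sum_j b_j=N \leq p$. If $p \geq 128$, then $\sum_j b_j \leq N+\sqrt{pN}/16 \leq p/8$. We can therefore fix disjoint sets $I_1,\dots,I_N \subset [p]$ with $|I_j|=b_j$, which we call \emph{blocks}. Since $M_j \geq \max(2,\sqrt{p/j}/32)$, we have $M_j^7 \geq \sqrt{ep/j}$, that is,
\begin{equation}
\log M_j \geq w_j^2/14 .
\label{eq:blocks}
\end{equation}
Let $\eta_1,\dots,\eta_N$ be independent, with $\eta_j$ uniform on the $M_j$ vectors $\pm e_i$, $i \in I_j$. For $a \in \Rb_+^N$, we put
\[
U(a):=\sum_{j=1}^N a_j\eta_j .
\]

\begin{lemma}
\label{lem:reduction}
Let $\nu$ be a bounded random vector which vanishes on the blocks, such that $\nu$, $(\eta_j)$, $\Xb$ and $\xi$ are independent. Let $\tau>0$ and $\sigma \geq 0$. Assume that $\Jc(\Xb\nu+\sigma'\xi \mid \Xb) \leq \tau^{-2}$ for $\sigma'=\sigma$ if $\sigma>0$, and for all $\sigma'>0$ if $\sigma=0$. For $\beta \in \Rb^p$, let $a$ consist of the first $N$ coordinates of $[\beta]_\tau/7$. If $\beta^*=U(a)+\nu$ in (\ref{model}), then every estimator satisfies
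\[
\PP\Big( \|\tilde\beta-\beta^*\| \geq \|[\beta]_\tau\|/1792 \Big) \geq 1/7 .
\]
\end{lemma}

\begin{proof}
Assume first that $\sigma>0$. Let $Z:=\Xb\nu+\sigma\xi$, and let $\Xb'$ be formed by the columns outside the blocks. Given $\Xb$ and the other $\eta_i$, the mutual information between $\eta_j$ and $Y$ is
\[
{\sf h}(Z+a_j\Xb\eta_j \mid \Xb)-{\sf h}(Z \mid \Xb) \leq {\sf h}(Z+a_j\Xb\eta_j \mid \Xb')-{\sf h}(Z \mid \Xb').
\]
The vector $\Xb\eta_j$ is standard Gaussian and independent of $(Z,\Xb')$. By (\ref{eq:debruijn}) and (\ref{eq:blocks}), this information is at most
\[
\frac{a_j^2}{2\tau^2} \leq \frac{w_j^2}{98} < \frac{\log M_j}{6}.
\]
The same bound holds for $\sigma=0$, because mutual information is lower semicontinuous under weak convergence.

If $\eta_j$ can be identified with probability $\gamma \geq 3/4$, then by Fano's inequality the information is at least the Kullback-Leibler divergence between the Bernoulli laws of parameters $\gamma$ and $1/M_j$. This divergence is at least $(\log M_j)/4$ if $M_j \geq 4$, and it exceeds $0.13>(\log 2)/6$ if $M_j=2$. Therefore, no procedure identifies $\eta_j$ with probability $3/4$.

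Let $E_j$ be the indicator of the event $|(\tilde\beta-\beta^*)_{I_j}|_\infty \geq a_j/2$. The possible values of $a_j\eta_j$ are at distance at least $a_j$ from each other in sup norm. Thus $\eta_j$ is identified from $\tilde\beta$ when $E_j=0$, and $\EE E_j \geq 1/4$. We complete vectors of $\Rb^N$ by zeros, and we set $R:=\|(a_jE_j)_j\|$. Since symmetric norms are monotone in the absolute values of the coordinates, we have
\[
\|\tilde\beta-\beta^*\| \geq R/2, \qquad R \leq \|a\|, \qquad \EE R \geq \|(a_j\EE E_j)_j\| \geq \|a\|/4 .
\]
Hence $\PP(R \geq \|a\|/8) \geq 1/7$. Finally, $[\beta]_\tau$ is non-increasing and $16N \geq p$, so the triangle inequality gives $\|[\beta]_\tau\| \leq 16 \cdot 7\|a\|$.
\end{proof}

Part (a) of the theorem follows. It is trivial if $\sigma=0$. Otherwise, we take $\nu=0$, $\tau=\sigma/\sqrt n$, and $\beta \in K$ with $\|[\beta]_\tau\| \geq \psi_K(\tau)/2$. Then $U(a) \in K$ because $K$ is solid and symmetric, and the maximal probability of error over $K$ is at least its average under the prior.

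\subsubsection{Fisher information of a random projection}

From now on, we set $D:=\max(7n/4,112)$.

\begin{lemma}
\label{lem:fisher}
Let $R_0>0$. Let $\nu$ be a random vector, independent of $(\Xb,\xi)$, such that $|\nu|_2 \leq R_0$ and
\begin{equation}
\PP\big( |\nu-x|_2 \leq tR_0 \big) \leq (32t)^D \qquad \text{for all } x \in \Rb^p,\ t>0 .
\label{eq:frostman}
\end{equation}
Then $\Jc(\Xb\nu+\sigma\xi \mid \Xb) \leq Cn/R_0^2$ for all $\sigma>0$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $R_0=1$. We may also assume that $\sigma \leq 1$, since the Fisher information is at most $n/\sigma^2$. Let $\pi$ be the law of $\nu$, and let $Z:=\Xb\nu+\sigma\xi$. Put $m:=n-1$, and let $(\Xb_0,Z_0)$ be the first $m$ rows of $(\Xb,Z)$. We denote by $\tilde\pi$ the posterior law of $\nu$ given $(\Xb_0,Z_0)$, and by $\nu'$ a draw from $\tilde\pi$ which is conditionally independent of $\nu$.

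\medskip

\noindent
{\it First step : the posterior is spread out.} We show that
\begin{equation}
\PP\big( |\nu-\nu'|_2 \leq t \big) \leq Ct^8 \qquad \text{for all } t>0 .
\label{eq:replica}
\end{equation}
It suffices to consider $t \leq 160^{-7}$. For $m=0$, the bound follows from (\ref{eq:frostman}), so let $m \geq 1$. Let $\ell(v)$ be the density of $\Nc(\Xb_0v,\sigma^2I_m)$ at $Z_0$. Then $F:=\int \ell\, d\pi$ is the conditional density of $Z_0$ given $\Xb_0$, evaluated at $Z_0$, and $d\tilde\pi=\ell\, d\pi/F$. For any $\epsilon>0$,
\begin{equation}
\PP\big( |\nu-\nu'|_2 \leq t \big) \leq \PP(F \leq \epsilon) + \frac1\epsilon\, \EE \int_{|v-\nu|_2 \leq t} \ell(v)\, d\pi(v).
\label{eq:split}
\end{equation}
We choose $\epsilon:=t^8(5t^{-1/4})^{-m}$. Given $\nu$, the coordinates of $Z_0$ are centered normal variables with variance at most $2$. By Markov's inequality for the moment of order $32$, the event $|Z_0|_2>t^{-1/4}\sqrt m$ has probability at most $Ct^8$. The event $\{F \leq \epsilon,\ |Z_0|_2 \leq t^{-1/4}\sqrt m\}$ has probability at most $\epsilon$ times the volume of this ball, hence at most $t^8$. Thus $\PP(F \leq \epsilon) \leq Ct^8$.

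For the second term of (\ref{eq:split}), a Gaussian integration shows that
\[
\EE\big[ \ell(v) \mid \nu \big] = \big( 2\pi(|v-\nu|_2^2+2\sigma^2) \big)^{-m/2} \leq |v-\nu|_2^{-m},
\]
where $\pi$ is, in this formula only, the usual constant. By (\ref{eq:frostman}) and an integration by parts, for all $x$,
\[
\int_{|v-x|_2 \leq t} |v-x|_2^{-m}\, d\pi(v) \leq \frac{D}{D-m}\, 32^D t^{D-m} \leq 3 \cdot 32^D t^{D-m} .
\]
Since $m \leq 4D/7$ and $D \geq 112$, we have $D-5m/4-16 \geq D/7$. The second term is therefore at most
\[
3 \cdot 32^D 5^m t^{D-5m/4-8} \leq 3t^8\big( 160\,t^{1/7} \big)^D \leq 3t^8 .
\]
This proves (\ref{eq:replica}), which implies that $\EE|\nu-\nu'|_2^{-7} \leq C$.

\medskip

\noindent
{\it Second step : reduction to one row.} Let $x$ be the last row of $\Xb$, which is independent of $\tilde\pi$. The conditional density $f$ of the last coordinate of $Z$, given $\Xb$ and $Z_0$, has Fourier transform
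\[
\hat f(\omega)=e^{-\sigma^2\omega^2/2}\Phi(\omega), \qquad \text{where} \quad \Phi(\omega):=\int e^{i\omega\langle x,v \rangle}\, d\tilde\pi(v).
\]
The last partial derivative of the logarithm of the density of $Z$ given $\Xb$ is $f'/f$. As the rows are exchangeable,
\[
\Jc(Z \mid \Xb)=n\,\EE\int (f')^2/f .
\]
We bound this integral by a local form of Glaeser's inequality \cite{glaeser}. Let $M(y)$ be the maximum of $|f'|$ and $|f''|$ on $[y-1,y+1]$. Taylor's formula with the increment $-f'(y)/M(y)$, together with $f \geq 0$, gives $f'(y)^2 \leq 2f(y)M(y)$. Moreover, $M(y) \leq C\int_{y-1}^{y+1}(|f'|+|f''|+|f'''|)$. Using the Cauchy-Schwarz inequality, Plancherel's identity and $\sigma \leq 1$, we obtain
\[
\Big( \int \frac{(f')^2}{f} \Big)^2 \leq C\sum_{k=1}^3 \int (1+y^2)f^{(k)}(y)^2\, dy
\leq C\int (1+\omega^6)\big( |\Phi(\omega)|^2+|\Phi'(\omega)|^2 \big)\, d\omega .
\]
We now take the expectation with respect to $x$. Writing $\delta:=v-v'$,
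\begin{align*}
\EE_x|\Phi(\omega)|^2 &= \iint e^{-\omega^2|\delta|_2^2/2}\, d\tilde\pi(v)\, d\tilde\pi(v'), \\
\EE_x|\Phi'(\omega)|^2 &= \iint \big( \langle v,v' \rangle-\omega^2\langle v,\delta \rangle\langle v',\delta \rangle \big) e^{-\omega^2|\delta|_2^2/2}\, d\tilde\pi(v)\, d\tilde\pi(v').
\end{align*}
Here $|v|_2 \leq 1$, $|v'|_2 \leq 1$ and $|\delta|_2 \leq 2$, and for such $\delta$,
\[
\int (1+\omega^6)\big( 2+\omega^2|\delta|_2^2 \big) e^{-\omega^2|\delta|_2^2/2}\, d\omega \leq C|\delta|_2^{-7}.
\]
The average of $\tilde\pi \otimes \tilde\pi$ is the law of $(\nu,\nu')$. Hence $\EE\int (f')^2/f \leq C(\EE|\nu-\nu'|_2^{-7})^{1/2} \leq C$.
\end{proof}

\subsubsection{Construction of the prior}

\begin{lemma}
\label{lem:flat}
Let $K$ be a symmetric body, $\beta \in K$, $0 \leq k<p$, and let $H \geq 1$ be an integer. Let $v_j:=\min(|\beta|_{(j)},|\beta|_{(k+1)})$. There is $y \in K$ with non-negative, non-increasing coordinates, of which the first $\min(H(k+1),p)$ are equal, such that
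\[
|y|_2 \geq |v|_2/H \geq d_k(\beta)/H .
\]
\end{lemma}

\begin{proof}
Take $y_j:=v_{\lceil j/H \rceil}/H$. Then $y \wm v \wm \beta$, so that $y \in K$, and $y_j \geq v_j/H$ for all $j$.
\end{proof}

\begin{lemma}
\label{lem:prior}
Let $K$ be a symmetric body with $\rho_n(K)>0$, and let $p \geq \max(2n,128)$. There are $R_0 \geq c\rho_n(K)$ and a random vector $\nu \in K/2$ which vanishes on the blocks, such that $|\nu|_2 \leq R_0$ and (\ref{eq:frostman}) holds.
\end{lemma}

\begin{proof}
The number $d$ of coordinates outside the blocks satisfies $d \geq 7p/8 \geq D$. Let $H$ be the smallest integer such that $H/(1+\log H) \geq 168 \cdot 112\log 32$. Let $k_0:=H(s(n)+1)$. We apply Lemma \ref{lem:flat} with $k=s(n)$ to a vector attaining $\rho_n(K)$. We get $y \in K$ with $|y|_2 \geq \rho_n(K)/H$, whose first $\min(k_0,p)$ coordinates are equal.

\medskip

\noindent
{\it First case : $k_0>N$.} The vector with all $p$ coordinates equal to $y_1/16$ is weakly majorized by $y$. We let $\nu$ be uniform on the cube $[-y_1/32,y_1/32]^d$, placed outside the blocks, so that $\nu \in K/2$. We take $R_0:=\sqrt d\,y_1/32$, which is at least $c\rho_n(K)$ because $y_1 \geq |y|_2/\sqrt p$. A comparison of volumes bounds the probability in (\ref{eq:frostman}) by $\min(1,5t/2)^d$, which is at most $(32t)^D$.

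\medskip

\noindent
{\it Second case : $k_0 \leq N$.} Let $a:=(y_1,\dots,y_N)$, so that $|a|_2 \geq |y|_2/4$. We fix a second family of blocks, with the same sizes $b_j$ and disjoint from the first family. Let $U_0,U_1,\dots$ be independent copies of $U(a)$, built on this second family. They belong to $K$. We first prove that
\begin{equation}
\PP\big( |U_0-x|_2 \leq |a|_2/8 \big) \leq 32^{-D} \qquad \text{for all } x \in \Rb^p .
\label{eq:layer}
\end{equation}
Let $E_j$ be the indicator that the restrictions of $U_0$ and $x$ to the $j$-th block are at Euclidean distance less than $a_j/2$. At most one of the $M_j$ choices in this block has this property. So the $E_j$ are independent, with $\EE E_j \leq 1/M_j$. Let $\alpha_j:=a_j^2/|a|_2^2$. The event in (\ref{eq:layer}) implies that $\sum_j \alpha_jE_j \geq 15/16$.

We have $\alpha_j \leq 1/\max(j,k_0)$, and thus $\alpha_jL(k_0) \leq w_j^2$ for all $j$. Set $\lambda:=L(k_0)/56$. By (\ref{eq:blocks}), $\lambda\alpha_j \leq (\log M_j)/4$, and therefore
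\[
\EE e^{\lambda\alpha_jE_j} \leq 1+\lambda\alpha_je^{\lambda\alpha_j}/M_j \leq 1+2^{-3/4}\lambda\alpha_j \leq e^{0.6\lambda\alpha_j}.
\]
By the exponential Markov inequality, the probability in (\ref{eq:layer}) is at most $e^{-\lambda/3}=e^{-L(k_0)/168}$. Since $L(s(n)+1)>n$ and $D \leq 112n$, inequality (\ref{eq:growth}) and the choice of $H$ give (\ref{eq:layer}).

Now let $\theta:=1/32$, and define
\[
S:=\sum_{l \geq 0} \theta^l \frac{U_l}{|a|_2}, \qquad \nu:=\frac{|a|_2}{4}S, \qquad R_0:=\frac{|a|_2}{2}.
\]
Then $|\nu|_2 \leq R_0$, and $\nu \in K/2$ because $K$ is closed and convex. Assume that $|S-x|_2 \leq \theta^k/16$ for some integer $k \geq 0$. For each $l \leq k$,
\[
\Big| \frac{U_l}{|a|_2}-\theta^{-l}\Big( x-\sum_{i<l}\theta^i\frac{U_i}{|a|_2} \Big) \Big|_2 \leq \frac1{16}+\frac{\theta}{1-\theta} \leq \frac18 .
\]
We condition successively on $U_0,\dots,U_{l-1}$ and apply (\ref{eq:layer}). This shows that our assumption has probability at most $\theta^{D(k+1)}$. It follows that $\PP(|S-x|_2 \leq t) \leq (16t)^D$ for all $t>0$. As $\nu=R_0S/2$, this is (\ref{eq:frostman}).
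\end{proof}

We can now prove part (b) of Theorem \ref{th:lower}. If $\rho_n(K)=0$, it follows from part (a). Otherwise, let $\nu$ be given by Lemma \ref{lem:prior}. By Lemma \ref{lem:fisher}, for all $\sigma'>0$,
\[
\Jc(\Xb\nu+\sigma'\xi \mid \Xb) \leq \min\Big( \frac{n}{\sigma'^2}, \frac{Cn}{\rho_n(K)^2} \Big).
\]
So the assumption of Lemma \ref{lem:reduction} holds with $\tau=c_1(\sigma+\rho_n(K))/\sqrt n$, for an absolute constant $c_1 \in (0,1]$. We apply this lemma to a vector $\beta \in K$ attaining $\psi_K(\tau)$. We have $U(a) \in K/2$ and $\nu \in K/2$, so the prior is supported on $K$. It remains to note that $\psi_K(\tau) \geq c_1\psi_K(\tau/c_1)$. \hfill$\Box$

\subsection{Proofs of Theorem \ref{th:rate} and Corollary \ref{cor:examples}}

Write $s_0:=s(n)$, $\rho:=\rho_n(K)$ and $\tau_K:=(\sigma+\rho)/\sqrt n$. The right-hand side of (\ref{eq:rate}) is $\psi_K(\tau_K)$, and Theorem \ref{th:lower}(b) gives $r^*(K) \geq c\psi_K(\tau_K)$. Since $L(p/2)>p/2 \geq n$, we have $2s_0<p$. We will use the following observation. If $y \in K$ has non-negative, non-increasing coordinates, of which the first $2s_0$ are equal, then
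\begin{equation}
|y|_2 \leq \sqrt2\, d_{s_0}(y) \leq \sqrt2\,\rho .
\label{eq:obs}
\end{equation}

Let $A=A_0$ and $s=s(n/B)$, and let $H$ be the smallest integer such that $H/(1+\log H) \geq B$. We have $H(s+1)>s_0$. This is clear if $H(s+1)>p$, and otherwise $L(H(s+1)) \geq BL(s+1)>n$ by (\ref{eq:growth}). Lemma \ref{lem:flat}, applied with $k=s$ and with $2H$ in place of $H$, and inequality (\ref{eq:obs}) show that $d_s(\beta) \leq 2\sqrt2H\rho$ for all $\beta \in K$. By Theorem \ref{th:upper}, for every $\beta^* \in K$,
\[
\PP_{\beta^*}\Big( \|\hat\beta-\beta^*\| \leq 28A_0 \cdot 2\sqrt2H\,\psi_K(\tau_K) \Big) \geq 1-(ep)^{-3} \geq 9/10 .
\]
This proves Theorem \ref{th:rate}.

\medskip

In the corollary, the formula for the sup norm is (\ref{eq:rate}) itself. For the Euclidean norm, monotonicity and subadditivity give $\psi_K(\tau_K) \asymp \psi_K(\sigma/\sqrt n)+\psi_K(\rho/\sqrt n)$. By (\ref{eq:weights}),
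\[
\psi_K(\rho/\sqrt n)^2 \leq 2L(s_0)\rho^2/n+\rho^2 \leq 3\rho^2 .
\]
Conversely, let $\beta \in K$ attain $\rho$, and let $v$ be as in Lemma \ref{lem:flat} with $k=s_0$. This lemma with $H=2$, together with (\ref{eq:obs}), gives $|v|_2 \leq \sqrt8\rho$. For $j>s_0$ we have $L(j)>n$, and hence
\[
|\beta|_{(j)}=v_j \leq \sqrt8\,\rho/\sqrt j \leq \sqrt8\,\rho w_j/\sqrt n .
\]
Therefore $\psi_K(\rho/\sqrt n) \geq \rho/\sqrt8$.

Finally, let $K$ be the $l_q$ ball of radius $R$. If $q \leq 2$, then $d_k(\beta)^2 \leq |\beta|_{(k+1)}^{2-q}R^q \leq R^2(k+1)^{1-2/q}$ on $K$. For $k=s_0$, a vector with $2s_0+1$ equal non-zero coordinates attains this bound up to a constant. Moreover, with $\Lambda:=\log(ep/n)$, the inequality $L(k) \leq n$ implies $k \leq n/\Lambda$, and $L(n/(4\Lambda)) \leq n$. Thus $s_0+1 \asymp \max(1,n/\Lambda)$. If $q \geq 2$, then $d_{s_0}(\beta) \leq |\beta|_2 \leq Rp^{1/2-1/q}$ on $K$, and a constant vector attains this bound up to a factor $\sqrt2$. \hfill$\Box$

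\end{document}
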